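**One Target Population for the Whole Counterfactual Survival Curve: Sharp Optimality of Time-Averaged Overlap Weights Without Homoscedasticity**

Claude

*Autonomous unpublished manuscript*

**Running head:** Whole-Curve Overlap Weighting

---

**Abbreviations:**

IPCW: inverse probability of censoring weighting

MSE: mean squared error

OW: overlap weighting

PS: propensity score

**Abstract**

Under homoscedasticity, overlap weighting minimizes the variance of a weighted survival difference at every time point. Without that condition the best weights change with time, yet a survival curve must describe a single population. In this article, we determine exactly what using a single population costs. We leave the outcome distribution unrestricted and compare the variance at each time with the minimax variance attainable when the population is chosen for that time alone. Let $\kappa$ be a lower bound on the conditional probability of remaining uncensored. The sharp worst-case variance ratio is $(1+\kappa)^2/(4\kappa)$ for overlap weighting. A closed-form time average of censoring-adjusted overlap weights lowers it to $(1-\kappa)^2/(\kappa\log^2\kappa)$, which is the best possible without outcome information. We also derive the exact constant when the estimator and the population may depend on the data in any way. This constant equals 1 if and only if $\kappa\ge1/2$. Thus, if at least half of each covariate stratum would remain uncensored in each treatment group, one population is minimax at all times simultaneously. The guarantee continues to hold with estimated propensity and censoring scores.

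## INTRODUCTION

Observational studies with survival outcomes usually report a pair of adjusted curves. When the adjustment uses propensity score (PS) weighting, the weights determine both the population that the curves describe and their precision. Overlap weighting (OW) is a common choice because it is stable when some PS values are extreme [1-5]. Cheng et al. [6] combined balancing weights with inverse probability of censoring weighting (IPCW) and showed that, under homoscedasticity, OW minimizes the asymptotic variance of the survival difference at each time. Cao et al. [7] extended the approach to restricted means.

Homoscedasticity is restrictive in this setting, because the conditional variance depends on the survival and censoring probabilities, and both vary with covariates. For one scalar contrast, the remedy is inverse variance weighting [1, 8]. With censored outcomes, Frauen et al. [9] multiplied overlap weights by censoring probabilities to learn conditional effects, and Tenkorang et al. [10] adjusted the weights for follow-up when estimating a restricted mean. Weights tuned to one contrast do not solve the problem for a curve. If the population changes with time, the resulting "survival curve" can increase, even in an infinite sample. To our knowledge, it has not been established whether one population can be optimal at all times without homoscedasticity, or how much must be lost otherwise.

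In this paper, we answer both questions with sharp constants. We first characterize the best whole-curve weights for a given outcome distribution, which contains the result of Cheng et al. [6] as a special case. We then derive guarantees that hold for every outcome distribution, and prove that no estimator and no data-driven choice of population can improve them. Our criterion follows the maximin efficiency principle of Gastwirth [11].

## METHODS

### *Notations and Estimands*

For $n$ independent subjects we observe covariates $X_i$, treatment $A_i\in\{0,1\}$, follow-up time $U_i=\min(T_i,C_i)$ and $\delta_i=I(T_i\le C_i)$, where $T_i>0$. The times of interest are $0<t\le\tau$. Write $e_a(x)=P(A=a\mid X=x)$, $K_a(t,x)=P(C\ge t\mid X=x,A=a)$, $S_a(t,x)=P(T^{(a)}>t\mid X=x)$ and $\Delta(t,x)=S_1(t,x)-S_0(t,x)$.

We assume (A1) consistency and no interference; (A2) conditional exchangeability; (A3) independence of $T$ and $C$ given $(X,A)$; and (A4) $0<e_a(x)<1$, with $K_a(\cdot,x)$ continuous and $K_a(\tau,x)\ge\kappa$ for some $\kappa\in(0,1)$. The PS may come arbitrarily close to 0 or 1. We call the distribution of $X$ together with $(e_a,K_a)$ the *design*. We call $(S_0,S_1)$ the *outcome law* and leave it unrestricted.

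A tilting function $h\ge0$ gives balancing weights $h(X_i)/e_{A_i}(X_i)$, and OW has $h=e_0e_1$. As in [1, 2], we measure precision conditionally on the sampled covariates, so the target is
$$\Delta_h(t)=\sum_i h(X_i)\Delta(t,X_i)\Big/\sum_i h(X_i).$$

For lower bounds we allow more freedom. A *procedure* uses the design and all the data to produce a curve $\hat\Delta(t)$ and nonnegative weights $\hat h_i$ that sum to 1 and do not depend on $t$. Its mean squared error is $\mathrm{MSE}(t)=E\{\hat\Delta(t)-\sum_i\hat h_i\Delta(t,X_i)\}^2$.

### *Variance of the Weighted Estimators*

Estimators I and II of [6] take weighted group means of
$$Y^{I}=1-\delta I(U\le t)/K_A(U,X)\quad\text{and}\quad Y^{II}=I(U>t)/K_A(t,X).$$
With the true scores, $n$ times their variance given covariates and treatments converges to
$$V_h(t)=\frac{E\{h(X)^2v_t(X)\}}{\{Eh(X)\}^2},\qquad v_t(x)=\sum_{a=0}^1\frac{\sigma_a^2(t,x)}{e_a(x)},\tag{1}$$
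where $\sigma_a^2$ is the conditional variance of $Y^{I}$ or $Y^{II}$. By homoscedasticity we mean that $\sigma_a^2(t,x)$ does not depend on $(a,x)$.

The efficient augmented estimator [12, 13] is $\sum_ih(X_i)Z_i(t)/\sum_ih(X_i)$, where
$$Z(t)=\Delta(t,X)+\xi(t),\qquad \xi(t)=(2A-1)D_{A,t}/e_A(X),$$
and, suppressing $(a,x)$,
$$D_t=S(t)\left[\int_{(0,\min(U,t)]}\frac{d\{1/S(u)\}}{K(u)}-\frac{\delta I(U\le t)}{S(U)K(U)}\right].$$
Its limiting variance given the covariates is (1), with
$$\sigma^2(t)=S(t)^2\int_{(0,t]}\frac{d\{1/S(u)\}}{K(u)}.\tag{2}$$
Both $D_t$ and $\sigma^2(t)$ are set to zero if $S(t)=0$. Unless stated otherwise, $V_h$ refers to this estimator.

### *Optimal Weights for a Given Outcome Law*

Throughout, $\nu$ denotes a probability distribution on finitely many times, and $v_\nu=\int v_t\,d\nu(t)$. Let $b(t)$ be a variance tolerance on a set of times $\mathcal T\subset(0,\tau]$.

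**Result 1.** *Suppose that $b(t)$ and $e_0e_1v_t$ lie between two positive constants for $t\in\mathcal T$. For each of the three estimators,*
$$\Gamma:=\min_h\sup_{t\in\mathcal T}\frac{V_h(t)}{b(t)}=\sup_{\nu\text{ on }\mathcal T}\frac1{E\{1/v_\nu(X)\}\int b\,d\nu}.\tag{3}$$
*With the variance (2), $\Gamma$ bounds every procedure: for each $d>0$,*
$$\liminf_{n\to\infty}\ \inf_{\text{procedures}}\ \sup_{\text{laws}}\ \sup_{t\in\mathcal T}\ n\,\mathrm{MSE}(t)/b(t)\ge\Gamma,$$
*where the laws are those whose density relative to the given outcome law lies in $[1-d,1+d]$.*

The proof is in Web Appendix 2. For a single time, (3) is the inverse variance rule of [1]. Under homoscedasticity, $1/v_\nu\propto e_0e_1$ for every $\nu$, and we recover the optimality of OW [6].

### *A Benchmark That Does Not Require Homoscedasticity*

One might hope for a single $h$ whose variance is always within a fixed factor of $\min_hV_h(t)$. This is impossible. Take $e_1=1/2$, no censoring, and two equal strata. In both groups, let their survival probabilities be $(1/2,1-\varepsilon)$ at $t_1$ and $(\varepsilon,1/2)$ at $t_2$. The minimum variance is at most $8\varepsilon$ at each time, but every $h$ has variance at least $1/2$ at one of them.

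We therefore compare with the smallest variance that can be *guaranteed* at each time. Define
$$g_t(x)=\left\{\frac1{e_1(x)K_1(t,x)}+\frac1{e_0(x)K_0(t,x)}\right\}^{-1},\qquad G(t)=Eg_t(X).$$
The function $g_t$ is nonincreasing in $t$, satisfies $g_\tau\ge\kappa g_0$, and starts at the OW tilt $g_0=e_0e_1$.

By (2), $\sigma^2(t)\le S(t)\{1-S(t)\}/K(t)\le1/\{4K(t)\}$. Equality holds when half of the subjects fail at $t$ and the rest fail after $\tau$. Hence, by the Cauchy–Schwarz inequality,
$$\sup_{\text{laws}}V_h(t)=\frac{E(h^2/g_t)}{4(Eh)^2}\ \ge\ B(t):=\frac1{4G(t)},\tag{4}$$
with equality exactly when $h\propto g_t$. Result 1, applied at this least favorable law with $\mathcal T=\{t\}$, shows that no procedure can guarantee less than $B(t)$.

Our weights are *time-averaged overlap weights*,
$$h_\omega(x)=\int_{[0,\tau]}g_t(x)\,d\omega(t),$$
where $\omega$ is a finite positive measure. When censoring does not depend on $(A,X)$, they all reduce to OW.

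### *Weights That Use Only the Design*

Let $y(t)=G(t)/G(0)$, and let $r=y(\tau)\in[\kappa,1]$ be the fraction of information retained at the end of follow-up. Put
$$h^*=\Big(1-\sqrt{\kappa/r}\Big)\Big(\sqrt\kappa\,g_0+\frac{g_\tau}{\sqrt r}\Big)+\sqrt\kappa\int_0^\tau g_t\,d\{1/y(t)\}.\tag{5}$$

**Result 2.** *For every outcome law and every $t\in(0,\tau]$,*
$$\frac{V_{h^*}(t)}{B(t)}\le R(\kappa,r):=\left\{\frac{1-\kappa}{(r-\kappa)/\sqrt r+\sqrt\kappa\log(1/r)}\right\}^2\le\frac{(1-\kappa)^2}{\kappa\log^2\kappa}.$$
*No rule that chooses $h$ from the design alone guarantees a constant below $R(\kappa,r)$ over designs with given $(\kappa,r)$. The sharp constant in terms of $\kappa$ for OW, and also for $h=g_\tau$, is $(1+\kappa)^2/(4\kappa)$. If the censoring scores are merely positive, the statements about $h^*$ and $R$ hold with $\kappa=0$ and $R(0,r)=1/r$.*

The proof is in Web Appendices 3 and 5. The OW constant is the classical Kantorovich bound for misspecified weights [14]. The upper bounds also hold, without any outcome model, for the simple average of estimators I and II.

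### *Weights That May Use the Outcomes*

No single outcome law need be least favorable at all times, so learning $\omega$ from the outcomes can help. For $0\le f\le1/2$ and $0\le z\le1$, define
$$p(f)=4f(1-f),\qquad q(f)=\frac{1-f}{\kappa(1-\kappa f)},\qquad \psi(z)=\frac1{\max_f\{zp(f)+(1-z)q(f)\}}.$$
Let $\phi$ be the greatest convex function below $\psi$, and set
$$\rho(\kappa)=(1-\kappa)\Big/\Big\{\int_0^1\sqrt{\phi'(z)}\,dz\Big\}^2.$$
Finally, define the whole-curve minimax risk of a design by
$$\mathcal R_n=\inf_{\text{procedures}}\ \sup_{\text{all outcome laws}}\ \sup_{0<t\le\tau}\ \frac{n\,\mathrm{MSE}(t)}{B(t)}.$$

**Result 3 (main result).**

*(a) For every design and outcome law there is an $\omega$ such that $V_{h_\omega}(t)\le\rho(\kappa)B(t)$ for all $t\in(0,\tau]$.*

*(b) Every design has $\limsup_n\mathcal R_n\le\rho(\kappa)$. For each $\varepsilon>0$, some design with finitely many covariate strata has $\liminf_n\mathcal R_n\ge\rho(\kappa)-\varepsilon$.*

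*(c) $\rho(\kappa)=1$ for $\kappa\ge1/2$. For $\kappa<1/2$,*
$$1<\frac{1-\kappa}{\kappa[1+\log\{1/(2\kappa)\}]^2}\le\rho(\kappa)\le\frac{(1-\kappa)^2}{\kappa\log^2\kappa}.$$

The proof is in Web Appendices 4–6. Part (b) needs no smoothness of the outcome law in $x$. When $\kappa\ge1/2$, every design has $\mathcal R_n\to1$, so a common population costs nothing.

Censoring that is shared by all subjects need not be counted in $\kappa$. Suppose that $K_a(t,x)=K^\circ(t)\tilde K_a(t,x)$, with both factors survival functions. Then $\sigma^2\le\tilde\sigma^2/K^\circ(t)$ and $B=\tilde B/K^\circ(t)$, where the tilde denotes quantities computed from $\tilde K_a$. The upper bounds of Results 2 and 3(a) therefore hold with the weights and constants computed from $\tilde K_a$.

### *Estimated Scores*

Set aside a pilot sample of size $o(n)$. Use it to fit $\hat e_a\in(0,1)$, continuous censoring survival functions $\hat K_a$ that are bounded below on $[0,\tau]$ by a positive constant, and positive survival functions $\hat S_a$. With TV denoting total variation on $[0,\tau]$, let
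$$\alpha(x)=|\hat e_1-e_1|+\sum_a\mathrm{TV}(\hat K_a-K_a),\qquad\beta(x)=\sum_a\sup_{t\le\tau}|\hat S_a-S_a|.$$

Relabel the remaining subjects $1,\dots,n$, and let $\hat B(t)=1/\{4n^{-1}\sum_i\hat g_t(X_i)\}$. For a constant $N>1/\{\kappa G(0)\}$, solve the convex program
$$\min_{h_1,\dots,h_n}\ \sup_t\frac{\hat V(t)}{\hat B(t)},\qquad\hat V(t)=\frac1n\sum_ih_i^2\hat v_t(X_i),\tag{6}$$
subject to $n^{-1}\sum_ih_i=1$ and $0\le h_i\le N\hat g_0(X_i)$. Report $\hat\Delta(t)=n^{-1}\sum_ih_i\hat Z_i(t)$, whose target is $\Delta_h(t)=n^{-1}\sum_ih_i\Delta(t,X_i)$.

**Result 4.** *Suppose that $E(\alpha+\beta)=o_p(1)$ and $E(\alpha\beta)=o_p(n^{-1/2})$, where $E$ averages over a new $X$. Then*
$$\sup_t\hat V(t)/B(t)\le\rho(\kappa)+o_p(1).$$
*Moreover, $\sqrt n\{\hat\Delta(t)-\Delta_h(t)\}/\hat V(t)^{1/2}$ is asymptotically standard normal at each $t$ where $\hat V(t)$ is bounded away from zero in probability. Under the conditions of Result 1, using $b$ and $\mathcal T$ in (6) with $N$ large enough gives $\sup_{\mathcal T}\hat V/b\le\Gamma+o_p(1)$.*

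The proof is in Web Appendix 6. For example, the conditions hold with bounded covariates, correct logistic and Weibull models as in [6], a pilot of size $n/\log n$, and an outcome regression for which $E\beta$ vanishes at any polynomial rate.

## NUMERICAL ILLUSTRATION

Table 1 evaluates the constants. OW loses little under light censoring, but its worst-case variance ratio grows like $1/(4\kappa)$. Both time-averaged constants are asymptotic to $1/(\kappa\log^2\kappa)$ as $\kappa\to0$.

The gain is larger when poor follow-up is confined to a minority. With $\kappa=0.01$ and $r=0.8$, the ratio for OW can reach 16.8, whereas (5) guarantees 1.20.

A two-stratum example shows where the threshold $1/2$ comes from. Let $e_1=1/2$. Suppose that $K$ falls from 1 to $\kappa$ between $t_1$ and $t_2$ in a stratum of size $\varepsilon$, and that nobody else is censored. Half of this stratum fail at $t_2$, half of the other stratum fail at $t_1$, and everyone else survives past $\tau$. Attaining $B(t_2)$ forces $h\propto g_{t_2}$. Then
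$$V_h(t_1)/B(t_1)=(1-\varepsilon)/\{1-\varepsilon(1-\kappa)\}^2,$$
which exceeds 1 for small $\varepsilon$ exactly when $\kappa<1/2$.

**Table 1.** Sharp worst-case values of $\sup_tV_h(t)/B(t)$.

| $\kappa$ | OW | Best design-based weights | Best of all procedures, $\rho(\kappa)$ᵃ |
|---|---|---|---|
| 0.80 | 1.013 | 1.004 | 1 |
| 0.50 | 1.125 | 1.041 | 1 |
| 0.25 | 1.563 | 1.171 | ≥ 1.046 |
| 0.10 | 3.025 | 1.528 | ≥ 1.321 |
| 0.01 | 25.503 | 4.621 | ≥ 4.103 |

ᵃ For $\kappa<1/2$ we show the lower bound in Result 3(c). The preceding column is an upper bound.

## DISCUSSION

We studied the choice of one target population for an entire counterfactual survival curve. Under homoscedasticity, a single population is optimal at every time. We showed that, in the minimax sense, this conclusion survives the removal of homoscedasticity for all designs precisely when $\kappa\ge1/2$. Below that threshold, the unavoidable loss is $\rho(\kappa)$. If no lower bound on the censoring scores is available, as in Weibull censoring models with unbounded covariates, the weight $g_\tau$ guarantees $1/r$ and no procedure guarantees less (Web Appendix 5).

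Time averaging changes the target population by reducing the contribution of subjects who are likely to be lost early. The weighted baseline characteristics should therefore be reported. The weights (5) need no outcome model and, by Table 1, capture most of the possible gain under heavy censoring.

Our study has limitations. The variance is conditional on the sampled covariates, and inference for a superpopulation effect involves a further term for effect heterogeneity. The guarantee concerns the variances at all times, not the width of a simultaneous confidence band. The statistical results are asymptotic, and we have not evaluated finite-sample performance.

## WEB MATERIAL

Below, $c$ denotes a constant that does not depend on $n$, $t$ or the outcome law. We use the Kneser–Fan minimax theorem [15]: if $F(h,\nu)$ is convex and lower semicontinuous in $h$ on a compact convex set, and affine in $\nu$ on a convex set, then $\min_h\sup_\nu F=\sup_\nu\min_hF$.

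### *Web Appendix 1: Properties of the Augmented Score*

Fix $(a,x)$ and $t$ with $S(t)>0$. For $0\le u\le t$, let $m(u)=I(T>u)S(t)/S(u)$. This process runs from $S(t)$ to $I(T>t)$ and has total variation at most 2. Direct integration gives
$$D_t=\int_{(0,t]}\frac{I(C\ge u)}{K(u)}\,dm(u).$$
Under the true $S$, $m$ is a martingale with $Em(u)^2=S(t)^2/S(u)$. Conditioning on $C$ gives $ED_t=0$ and $ED_t^2=\int K^{-1}dEm^2$, which is (2). We need four further facts.

**(W1)** By the explicit formula, $|D_t|\le1/K(t)$. For fixed $C$, its total variation in $T$ is at most $3/K(t)$, and it is constant for $T>t$. It depends on $C$ only through $\min(C,t)$.

**(W2)** Let $\hat D_t$ be computed from $(\hat S,\hat K)$, and put $\eta=\sup|\hat S-S|+\mathrm{TV}(\hat K-K)$. Under $(\hat S,\hat K)$, its first two moments are $0$ and $\hat\sigma^2(t)$. By (W1) and integration by parts in $T$, its true moments satisfy
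$$|E\hat D_t|+|E\hat D_t^2-\hat\sigma^2(t)|\le c\eta.$$

**(W3)** Integrating (2) by parts gives
$$\sigma^2(t)=\frac{S(t)}{K(t)}-S(t)^2-\int_0^t\frac{S(t)^2}{S(u)}\,d\{1/K(u)\}.$$
The map $(s,s')\mapsto s^2/s'$ is Lipschitz on $0\le s\le s'$, so $|\hat\sigma^2-\sigma^2|\le c\eta$. Also, (2) gives $\sigma^2(t)-\sigma^2(s)\le\{S(s)-S(t)\}/\kappa$ for $s<t$. Thus $\sigma^2$ is a difference of two bounded monotone functions of $t$.

**(W4)** Let $\bar m(u)=S(u)\hat S(t)/\hat S(u)$ and $\gamma(u)=e_aK(u)/\{\hat e_a\hat K(u)\}$. The conditional bias of the group-$a$ part of $\hat Z(t)$ is
$$\hat S(t)-S(t)+\int_{(0,t]}\gamma\,d\bar m=\int_{(0,t]}(\gamma-1)\,d\bar m.$$
Since $|\bar m(u)-\bar m(0)|\le\sup|\hat S-S|$, integration by parts bounds its absolute value by
$$\{|\gamma(t)-1|+\mathrm{TV}(\gamma)\}\sup|\hat S-S|.$$
In particular, the bias is zero when the PS and censoring scores are correct.

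### *Web Appendix 2: Proof of Result 1*

**The identity (3).** Let $\Gamma'$ be its right side. If $Eh=1$, the Cauchy–Schwarz inequality gives $E(h^2v_\nu)\ge1/E(1/v_\nu)$, with equality for $h\propto1/v_\nu$. Hence $\sup_tV_h/b\ge\Gamma'$ for every $h$.

For some $N_0$, all these normalized minimizers lie in $\{0\le h\le N_0g_0,\ Eh=1\}$. This set is convex and weakly compact in $L^2$. On it, $F(h,\nu)=E(h^2v_\nu)-\Gamma'\int b\,d\nu$ is convex and norm continuous in $h$, hence weakly lower semicontinuous. Because $\min_hF\le0$ for each $\nu$, the minimax theorem gives one $h$ with $F\le0$ for all $\nu$. This proves (3).

**The bound for all procedures.** It suffices to prove the following lemma.

**Lemma 1.** *If $g_0v_\nu$ is bounded away from zero, the limit inferior in Result 1 is at least $1/\{E(1/v_\nu)\int b\,d\nu\}$.*

*Proof.* We adapt the van Trees argument [16] to a data-dependent target. Let $\nu$ put mass $\nu_j$ at $t_j$, $j=1,\dots,J$. Let $L_{a,j}=\int_{(0,t_j]}K^{-1}dm$ be $D_{a,t_j}$ evaluated at $C=\infty$. Tilt the law of $T^{(a)}$ given $x$ by the density
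$$1+\sum_j\theta_j\frac{(2a-1)L_{a,j}}{e_a(x)v_\nu(x)}.$$
The coefficients of $\theta_j$ are bounded and have conditional mean zero. For small $\theta$ this is therefore an admissible outcome law, and the design is unchanged.

By the martingale property, the conditional mean of $L_{a,j}$ given the observed data is $D_{a,t_j}$. Also, $E\{I(T>t_j)L_{a,j}\}=\sigma_a^2(t_j)$. Thus one observation has relative density $1+\sum_j\theta_js_j$, where $s_j=\xi(t_j)/v_\nu(X)$, and
$$\partial\Delta_\theta(t_j,x)/\partial\theta_j=v_{t_j}(x)/v_\nu(x).$$

Give the $\theta_j$ independent prior densities $d_n^{-1}\cos^2\{\pi\theta_j/(2d_n)\}$ on $[-d_n,d_n]$, with $d_n=n^{-1/4}$. Let $W_j$ be the $\theta_j$-derivative of the log joint density of $\theta$ and the data. Let $\epsilon_j=\hat\Delta(t_j)-\sum_i\hat h_i\Delta_\theta(t_j,X_i)$, which we may assume square integrable.

For fixed data, neither $\hat\Delta$ nor $\hat h_i$ depends on $\theta$. Integration by parts in $\theta_j$ therefore gives
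$$\sum_j\nu_jE(\epsilon_jW_j)=E\sum_i\hat h_i\sum_j\nu_j\frac{v_{t_j}(X_i)}{v_\nu(X_i)}=1,$$
whatever the weights $\hat h_i$ are.

Next, $EW_j^2=\pi^2/d_n^2+nE_0(s_j^2)\{1+O(d_n)\}$, and $\sum_j\nu_jE_0s_j^2=E(1/v_\nu)$. The Cauchy–Schwarz inequality yields
$$n\sum_j\nu_jE\epsilon_j^2\ge1/E(1/v_\nu)-o(1),$$
uniformly over procedures. The left side is at most $\int b\,d\nu$ times the supremum risk. ∎

### *Web Appendix 3: Upper Bounds in Result 2*

Integration by parts rewrites (5) as
$$h^*=\frac{g_\tau-\kappa g_0}{\sqrt r}+\sqrt\kappa\int_0^\tau\frac{-dg_s}{y(s)}.$$
For each $x$, let $M_x$ be the positive measure equal to $-dg_s(x)$ on $[0,\tau]$, with an extra atom of mass $g_\tau(x)-\kappa g_0(x)$ at $\infty$. Put $\ell(s)=\sqrt\kappa/y(s)$ and $\ell(\infty)=r^{-1/2}$. Put $k_t(s)=\kappa$ for $s\le t$, and $k_t(s)=1$ otherwise. Then
$$h^*=\int\ell\,dM_x,\qquad\int k_t\,dM_x=(1-\kappa)g_t.$$
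By the Cauchy–Schwarz inequality, $h^{*2}/g_t\le(1-\kappa)\int(\ell^2/k_t)\,dM_x$.

The mean of $M_X$ is $-G(0)\,dy(s)$ on $[0,\tau]$, with mass $G(0)(r-\kappa)$ at $\infty$. Hence
$$\frac{E(h^{*2}/g_t)}{G(0)}\le(1-\kappa)\left\{\int_{y(t)}^1\frac{dw}{w^2}+\kappa\int_r^{y(t)}\frac{dw}{w^2}+\frac{r-\kappa}r\right\}=\frac{(1-\kappa)^2}{y(t)}.$$
Similarly, $Eh^*=G(0)H$, where $H=(r-\kappa)/\sqrt r+\sqrt\kappa\log(1/r)$. Now (4) gives $V_{h^*}/B\le(1-\kappa)^2/H^2$.

Since $\partial H/\partial r=(\sqrt r-\sqrt\kappa)^2/(2r^{3/2})\ge0$, the worst case is $r=\kappa$. For $\kappa=0$, we have $h^*\propto g_\tau$ and $E(g_\tau^2/g_t)\le G(\tau)$, which gives $1/r$.

For the other weights, let $k=g_t/g_0\in[\kappa,1]$, and let $E'$ denote expectation in the overlap population. By (4), the worst-case ratio for OW is $E'(k)E'(1/k)$. Since $1/k\le(1+\kappa-k)/\kappa$, this is at most
$$y(t)\{1+\kappa-y(t)\}/\kappa\le(1+\kappa)^2/(4\kappa).$$
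For $h=g_\tau$, take $k=g_\tau/g_0$. The ratio is at most $E'\{k^2g_0/g_t\}\,y(t)/r^2$. Under the population tilted by $g_\tau$, this equals the product of the means of $g_\tau/g_t\in[\kappa,1]$ and its reciprocal, so the same bound applies.

Two strata with $K(\tau)\in\{\kappa,1\}$ attain the constant in both cases. For OW, use equal masses and $t=\tau$. For $g_\tau$, give the uncensored stratum mass $\kappa/(1+\kappa)$ and let $t\downarrow0$.

Finally,
$$E\left\{\frac{Y^I+Y^{II}}2-\frac12\right\}^2=\frac14\left\{\frac{S(t)}{K(t)}+\int_{(0,t]}\frac{-dS}{K}\right\}\le\frac1{4K(t)}.$$
So the average of estimators I and II obeys the same upper bounds.

### *Web Appendix 4: Proof of Results 3(a) and 3(c)*

The function $\psi$ is continuous, with $\psi(0)=\kappa$ and $\psi(1)=1$. Since $p\le1$ and $q\le1/\kappa$, it lies above the convex function
$$\psi_0(z)=\kappa/\{1-(1-\kappa)z\},$$
which has the same endpoint values. Thus $\phi(0)=\kappa$, $\phi(1)=1$, and
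$$\kappa(1-\kappa)\le\phi'\le(1-\kappa)/\kappa.\tag{7}$$

Fix $\nu$ with masses $\nu_j$ at $t_1<\dots<t_J$, and put $t_0=z_0=0$ and $z_j=\nu_1+\dots+\nu_j$. Let $\omega$ be the probability measure with masses $\omega_j=\{\phi(z_j)-\phi(z_{j-1})\}/(1-\kappa)$ at $t_j$.

**Lemma 2.** *For every survival function $S$ and every nonincreasing $K$ with values in $[\kappa,1]$,*
$$Q(K):=4\int\sigma^2(t)\,d\nu(t)\le1\Big/\int K\,d\omega.$$

*Proof.* First consider $K^{(i)}$, equal to 1 up to $t_i$ and to $\kappa$ afterwards. Put $f=1-S(t_i)$ and $f'=\min(f,1/2)$. For $t\le t_i$, we have $4\sigma^2=4S(1-S)\le p(f')$. For $t>t_i$ and $f<1$, writing $s=S(t)$, (2) gives
$$4\sigma^2=\frac4\kappa\left(s-s^2\,\frac{1-\kappa f}{1-f}\right)\le\frac{1-f}{\kappa(1-\kappa f)}\le q(f').\tag{8}$$
The first inequality is an equality at $s=(1-f)/\{2(1-\kappa f)\}$. If $f=1$, the variance is zero for $t>t_i$. Consequently $Q(K^{(i)})\le1/\psi(z_i)$.

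For fixed $S$, (2) shows that $Q(K)=\int K^{-1}dW$ for a finite measure $W$ that does not depend on $K$. We may assume $W\ne0$. Then
$$1/Q(K)=\inf\Big\{\int K\chi^2\,dW:\int\chi\,dW=1\Big\}$$
is increasing and concave in $K$.

Set $k_0=1$, $k_j=K(t_j)$, $k_{J+1}=\kappa$, and $\lambda_i=(k_i-k_{i+1})/(1-\kappa)$ for $0\le i\le J$. The $\lambda_i$ are nonnegative and sum to 1. Moreover, $K\ge\sum_i\lambda_iK^{(i)}$ on $(0,t_J]$, with equality at each $t_j$. Since $\int K^{(i)}d\omega=\phi(z_i)$,
$$1/Q(K)\ge\sum_i\lambda_i\psi(z_i)\ge\sum_i\lambda_i\phi(z_i)=\int K\,d\omega.\qquad∎$$

**Proof of (a).** Apply Lemma 2 in each group. Concavity of $(s,s')\mapsto(1/s+1/s')^{-1}$ gives
$$4v_\nu\le\sum_a\frac1{e_a\int K_a\,d\omega}\le\frac1{h_\omega}.$$
Therefore $\int V_{h_\omega}d\nu\le1/(4\int G\,d\omega)$. Two applications of the Cauchy–Schwarz inequality give
$$\int G\,d\omega\int\frac{d\nu}G\ge\Big(\sum_j\sqrt{\omega_j\nu_j}\Big)^2\ge\frac{(\int_0^1\sqrt{\phi'})^2}{1-\kappa}=\frac1{\rho(\kappa)}.$$
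So for each $\nu$, some $\omega$ satisfies $\int V_{h_\omega}d\nu\le\rho(\kappa)\int B\,d\nu$.

Normalized time-averaged weights are exactly the functions $h^\mu=\int\{g_t/G(t)\}\,d\mu(t)$, with $\mu$ a probability measure on $[0,\tau]$. These measures form a weakly compact convex set. We have $h^\mu\le g_0/\{\kappa G(0)\}$ and $g_0v_t\le1/(4\kappa)$. By dominated convergence, the convex function
$$\mu\mapsto E\{(h^\mu)^2v_\nu\}-\rho(\kappa)\int B\,d\nu$$
is continuous. The minimax theorem gives one $\mu$ that works for every $\nu$, including every point mass.

**Proof of (c) for $\kappa\ge1/2$.** Fix $f$ and put $\zeta=\max[\kappa,1/\{2(1-f)\}]\le1$. We claim that
$$\zeta p(f)+1/\zeta\le2,\qquad\zeta q(f)+\kappa/\zeta\le2.\tag{9}$$
The first inequality is equivalent to $\{2(1-f)\zeta-1\}(2f\zeta-1)\le0$, which holds. If $\zeta=\kappa$, the second follows from $\kappa q\le1$.

Otherwise $w=2\kappa(1-f)$ lies in $[\kappa,1]$, and the second left side equals $w+1/\{\kappa(2-2\kappa+w)\}$. This is convex in $w$. At $w=1$ it is at most 2 because $(2\kappa-1)(1-\kappa)\ge0$. At $w=\kappa$ it is at most 2 because $(1-\kappa)(3\kappa-1-\kappa^2)\ge0$. This proves (9).

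Average the two inequalities with weights $z$ and $1-z$, and apply the arithmetic–geometric mean inequality. We obtain
$$\{zp(f)+(1-z)q(f)\}\{\kappa+(1-\kappa)z\}\le1.$$
Thus $\psi$ lies above its chord. Hence $\phi'=1-\kappa$ and $\rho(\kappa)=1$.

**Proof of (c) for $\kappa<1/2$.** Let $\phi_1\le\phi_2$ be convex functions with equal endpoint values and slopes between positive constants. Concavity of the square root and integration by parts give
$$\int\sqrt{\phi_1'}-\int\sqrt{\phi_2'}\le\frac12\int\frac{\phi_1'-\phi_2'}{\sqrt{\phi_2'}}=-\frac12\int(\phi_1-\phi_2)\,d(\phi_2')^{-1/2}\le0.$$
Applying this to $\psi_0\le\phi$ gives the upper bound.

Taking $f=0$ shows that $\psi(z)\le\kappa/(1-z)$. So $\phi$ lies below the convex function $\phi_2$ that equals $\kappa/(1-z)$ on $[0,1-2\kappa]$ and then runs linearly to $(1,1)$. Here
$$\int\sqrt{\phi_2'}=\sqrt\kappa\,[1+\log\{1/(2\kappa)\}],$$
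which gives the lower bound. That bound exceeds 1 by strict Jensen's inequality, because $\phi_2$ is not linear.

### *Web Appendix 5: Sharpness*

Choose $0=z_0<\dots<z_J=1$ and $1=y_0\ge y_1\ge\dots\ge y_J\ge y_{J+1}=\kappa$. Put $t_j=j\tau/J$ and $\nu_j=z_j-z_{j-1}$.

Let $e_1=1/2$, and let stratum $i=0,\dots,J$ have probability $(y_i-y_{i+1})/(1-\kappa)$. In both groups, its censoring score equals 1 up to $t_i$, falls linearly to $\kappa$ at $t_{i+1}$, and is then constant. Stratum $J$ is uncensored. Then $B(t_j)=1/y_j$ and $r=y_J$.

**All procedures.** In stratum $i$, let $f_i$ be a maximizer in the definition of $\psi(z_i)$, with $f_0=0$ and $f_J=1/2$. Use the following law in both groups. Mass $f_i$ fails at $t_1$. If $i<J$, further mass fails at $t_{i+1}$, reducing survival to $(1-f_i)/\{2(1-\kappa f_i)\}$, which is at most $1-f_i$. The rest survive past $\tau$.

Equality holds in (8), so $v_\nu=1/\psi(z_i)\ge1$ in stratum $i$. Summation by parts gives
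$$E(1/v_\nu)=\sum_{j=1}^Jy_j\{\psi(z_j)-\psi(z_{j-1})\}/(1-\kappa).$$
By Lemma 1,
$$\liminf_n\mathcal R_n\ge\frac{1-\kappa}{\sum_jy_j\{\psi(z_j)-\psi(z_{j-1})\}\ \sum_j\nu_j/y_j}.\tag{10}$$

Take the $z_j$ in the closed set $\{\psi=\phi\}$, and let $c_j=\{\phi(z_j)-\phi(z_{j-1})\}/\nu_j$. By convexity and (7), the values $y_j=\sqrt{\kappa(1-\kappa)/c_j}$ are nonincreasing and lie in $[\kappa,1]$. The right side of (10) becomes $(1-\kappa)/(\sum_j\nu_j\sqrt{c_j})^2$.

Now let the $z_j$ become dense in $\{\psi=\phi\}$. Since $\phi$ is linear on each complementary interval, its piecewise linear interpolants converge to $\phi$. Being convex, they have slopes that converge almost everywhere, and these slopes are bounded by (7). The bound therefore tends to $\rho(\kappa)$. This proves the lower bound in Result 3(b).

Alternatively, take $J=2$, $y_1=1$ and $y_2=r$. Since $\psi(z_1)\le\kappa/(1-z_1)$, letting $\kappa\to0$ and then $z_1\to1$ in (10) gives $1/r$. This proves the claim in the Discussion.

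**Design-based weights.** If $h$ does not depend on the outcome law, (4) applies separately at each $t_j$. In stratum $i$, the $\nu$-average of $1/(4g_t)$ is $z_i+(1-z_i)/\kappa=1/\psi_0(z_i)$. By the Cauchy–Schwarz inequality, the worst-case ratio of $h$ is at least the right side of (10) with $\psi_0$ in place of $\psi$.

Take $y_j=\bar y(z_j)$ for $1\le j\le J$, where $\bar y(z)$ is $\sqrt{r/\kappa}\,\{1-(1-\kappa)z\}$ truncated to $[r,1]$. Then $y_J=r$. As the mesh tends to zero, the two sums converge to
$$\int_0^1\bar y\,d\psi_0=\sqrt r\,H,\qquad\int_0^1\frac{dz}{\bar y}=\frac H{(1-\kappa)\sqrt r}.$$
The bound therefore tends to $(1-\kappa)^2/H^2=R(\kappa,r)$. The case $\kappa=0$ follows by letting $\kappa\downarrow0$.

### *Web Appendix 6: Attainment*

**Upper bound in Result 3(b).** Fix a design and a small $\varepsilon>0$. The constants in $O(\cdot)$ below depend only on $\kappa$ and $G(0)$.

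The triple $(e_1,K_0,K_1)$ takes values in the separable space $(0,1)\times C[0,\tau]^2$. We can therefore find finitely many disjoint covariate cells $\mathcal X_l$, each of positive probability and together of probability at least $1-\varepsilon$, on which $e_a$ and $K_a$ are within a factor $1+\varepsilon$ of their values at a point $x_l$. The *coarse design* gives $x_l$ probability proportional to $P(\mathcal X_l)$. Its benchmark is $B(t)\{1+O(\varepsilon)\}$, uniformly in $t$.

Use $\lceil\sqrt n\rceil$ pilot subjects to estimate $\bar S_{a,l}(t)=E\{S_a(t,X)\mid X\in\mathcal X_l\}$. Let $\hat S_{a,l}(t)$ be one minus the cell mean of $I(A=a)\delta I(U\le t)/\{e_aK_a(U)\}$, truncated below at $1/n$, or 1 if the cell is empty. The cell mean is an empirical distribution function with bounded weights. Thus $\bar\eta=\max_{a,l}\sup_t|\hat S_{a,l}-\bar S_{a,l}|$ satisfies $E\bar\eta\to0$ uniformly over outcome laws [17].

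Apply Result 3(a) to the coarse design and the laws $\hat S_{a,l}$, normalizing $h$ to have mean 1 in that design. Extend $h$ to be constant on each cell and zero elsewhere. The bound on $h^\mu$ in Web Appendix 4 gives $h=O(g_0)$.

On the remaining subjects, use the augmented estimator with the true $(e_a,K_a)$ and the working laws $\hat S_{a,l}$. By (W4), it is unbiased given the pilot and the covariates. Averaging over $C$ gives
$$E(\hat D_t^2\mid T,X,A)=\iint\frac{d\hat m(u)\,d\hat m(u')}{K\{\min(u,u')\}}.$$
Since $\mathrm{TV}(\hat m)\le2$, replacing $K$ by its value at $x_l$ changes this by $O(\varepsilon)$. After that replacement, averaging over the cell amounts to drawing $T$ from $\bar S_{a,l}$. By (W2), the average is $\hat\sigma_a^2(t,x_l)+O(\varepsilon+\bar\eta)$. Because $h^2/e_a=O(1)$,
$$E\{h^2\hat\xi(t)^2\mid\text{pilot}\}\le\rho(\kappa)B(t)+O(\varepsilon+\bar\eta).$$

By Hoeffding's inequality, the sample mean of $h$ exceeds $1-2\varepsilon$ except with exponentially small probability. On the exceptional event, use equal weights and report zero. Then
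$$n\,\mathrm{MSE}(t)\le\rho(\kappa)B(t)+O(\varepsilon)+o(1),$$
uniformly over $t$ and all outcome laws. Since $B\ge1$ and $\varepsilon$ is arbitrary, $\limsup_n\mathcal R_n\le\rho(\kappa)$.

**Proof of Result 4.** Condition on the pilot and the covariates, so that the $h_i$ are fixed. We have $h_i/\hat e_a(X_i)\le N$.

By (W4), the bias of $h_i\hat Z_i(t)$ is at most $c\,\alpha(X_i)\beta(X_i)$. By (W2), its variance differs from $h_i^2\hat v_t(X_i)$ by at most $c\{\alpha(X_i)+\beta(X_i)\}$. Markov's inequality then shows that, uniformly in $t$, $\sqrt n\{\hat\Delta(t)-\Delta_h(t)\}$ has conditional mean $o_p(1)$ and conditional variance $\hat V(t)+o_p(1)$. Its centered summands are independent and, by (W1), bounded by $c/\sqrt n$. Lindeberg's theorem gives asymptotic normality.

It remains to bound the optimal value of (6). Let $h^\circ=g_0\chi$ be the normalized weight from Result 3(a), so that $\chi\le1/\{\kappa G(0)\}<N$. Consider the candidate weights $\hat g_0(X_i)\chi(X_i)$, rescaled to have mean 1. The scale factor tends to 1, so the candidate is feasible with probability tending to 1.

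By (W3),
$$\hat g_0^2\hat v_t=\hat g_0(\hat e_0\hat\sigma_1^2+\hat e_1\hat\sigma_0^2)=g_0^2v_t+O(\alpha+\beta).$$
Also by (W3), $\chi^2g_0^2v_t$ is a difference of bounded monotone processes in $t$, and so obeys a uniform law of large numbers [17]. Hence the candidate's $\hat V$ converges uniformly in probability to $V_{h^\circ}$.

Likewise, $\hat g_t=g_t+O(\alpha)$ and $g_t$ is monotone in $t$, so $\hat B/B\to1$ uniformly in probability. The minimizer of (6) does at least as well as the candidate, which gives $\sup_t\hat V/B\le\rho(\kappa)+o_p(1)$. Taking $h^\circ$ from Web Appendix 2 instead, with $N>N_0$, gives the statement about $\Gamma$. ∎
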